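\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Optimal matrix approximation of quantized metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87; Secondary 46L07, 41A46, 53C23, 58B34}
\keywords{Quantized metric space, quantized Gromov-Hausdorff distance, matrix state space, Kolmogorov width, quantum expander}

\begin{abstract}
Wu proved that a 1-exact quantized metric space can be approximated by matrix algebras in quantized Gromov-Hausdorff distance. We remove the exactness hypothesis and find the optimal rate. Every quantized metric space whose state space has Kolmogorov widths $w_d$ lies within
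$C\sup_d w_d\min\{1,\sqrt{d/\log N},d^2/\log N\}$
of the $N\times N$ matrix algebra with a suitable matrix Lip-norm. Up to a universal constant this is best possible for every $N\ge2$ and all prescribed bounds on the widths, the first two bounds being equal. We also exhibit a three-dimensional space for which the error has exact order $1/\log N$, and we determine all weights on the matrix levels for which matrix algebras remain dense.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Approximation by matrix algebras has been a central theme in the theory of compact quantum metric spaces since Rieffel introduced quantum Gromov-Hausdorff distance. Rieffel showed that finite-dimensional order unit spaces are dense for this distance \cite{ri}, and Latr\'emoli\`ere that every ordinary compact metric space is a limit of full matrix algebras \cite{la}. An obstruction appears when the matrix order is taken into account. For Kerr's complete distance \cite{ke}, Kerr and Li proved that a Lip-normed operator system is a limit of matrix algebras if and only if it is 1-exact \cite{keli}. Passer and Paulsen obtained a related description of exactness by matrix ranges \cite{papa}.

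In \cite{wu}, Wu defined the quantized Gromov-Hausdorff distance $\dist_{NC}$. It uses Lipschitz seminorms at all matrix levels, gives the $n$th matrix state space the weight $n^{-2}$, and is a complete metric on the complete isometry classes of quantized metric spaces. His approximation theorem \cite[Theorem 7.2]{wu} says that the 1-exact spaces are limits of matrix algebras. It gives no bound on the size of the matrices.

We show that exactness can be dropped, in contrast with the theorem of Kerr and Li. This much follows fairly quickly from the presence of the weights, and most of our work goes into finding how large the matrices must be. Let $e_N(\V)$ be the distance from $\V$ to the set of quantized metric spaces carried by $M_N$, let $w_1(\V)\ge w_2(\V)\ge\cdots$ be the Kolmogorov widths of the ordinary state space, and put
\[
\rho(d,N)=\min\Big\{1,\ \sqrt{\frac d{\log N}},\ \frac{d^2}{\log N}\Big\},\qquad d\ge1,\ N\ge2.
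\]
We prove that for every sequence $\gamma_1=\gamma_2\ge\gamma_3\ge\cdots\ge0$ and every $N\ge2$,
\begin{equation}\label{main}
\sup\{e_N(\V): w_d(\V)\le\gamma_d\text{ for all }d\}\ \asymp\ \sup_{d\ge1}\gamma_d\,\rho(d,N),
\end{equation}
with universal constants in both directions. The widths always tend to zero, so $e_N(\V)\to0$ for every $\V$. For spaces of diameter at most $1$ and dimension at most $d+1$, where $d\ge2$, the worst error is of order $\rho(d,N)$. As in \cite{wu}, no Leibniz condition is imposed on the seminorms.

The closest earlier work on the lower bound is Pisier's study of the growth of operator spaces. For suitable $m$-dimensional spaces, he showed that reproducing the $k$th matrix level almost isometrically requires $\exp(cmk^2)$ summands $M_k$ \cite{pi1}, or a single matrix algebra of size at least $\exp(cmk)$ \cite{pi2}. We need the exponent $mk^2$ for a single matrix algebra. To get it we combine his use of quantum expanders and polar decomposition with the noncommutative Khintchine inequality. The last step is in the spirit of the type argument for programmable quantum processors in \cite{kpp}.

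The article is arranged as follows. Section \ref{s2} fixes notation. In Section \ref{s3} we prove the approximation theorem. Section \ref{s4} contains an inequality for matrix states of matrix algebras, which Section \ref{s5} applies to spaces of large dimension. In Section \ref{s6} we treat dimension three, with a variant of constructions of Scherer \cite{sc} and Harris \cite{ha}, and complete the proof of \eqref{main}. In Section \ref{s7} we show that matrix algebras stay dense when $n^{-2}$ is replaced by $\omega_n$ exactly if $\omega_n=O(1/n)$.

\section{Preliminaries}\label{s2}

We use the terminology of \cite{wu}. A \emph{matrix order unit space} $\V$ is an operator system, not necessarily complete. We write $CS_n(\V)$ for the set of unital completely positive (u.c.p.) mappings from $\V$ to $M_n$, and $\varphi_r$ for the $r$th amplification of a linear mapping $\varphi$. A \emph{matrix Lipschitz seminorm} $\mathcal L=(L_n)$ consists of $*$-invariant seminorms $L_n$ on $M_n(\V)$, with null spaces $M_n(\C1)$, such that
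\[
L_{m+n}(a\oplus b)=\max\{L_m(a),L_n(b)\},\qquad L_n(\alpha a\beta)\le\|\alpha\|L_m(a)\|\beta\|
\]
for scalar matrices $\alpha,\beta$. It is a \emph{matrix Lip-norm}, and $(\V,\mathcal L)$ is a \emph{quantized metric space}, if each of the metrics
\[
D_{L_n}(\varphi,\psi)=\sup\{\|\varphi_r(a)-\psi_r(a)\|: L_r(a)\le1,\ r\in\mathbb N\}
\]
gives $CS_n(\V)$ the topology of pointwise convergence. This holds if and only if the image of $\{a:L_1(a)\le1\}$ in $\V/\C1$ is totally bounded in norm \cite[Theorem 5.3]{wu1}. It is therefore automatic in finite dimensions. The quotient of a matrix Lip-norm under a surjective u.c.p.\ mapping is a matrix Lip-norm, and the resulting embeddings of matrix state spaces are isometric \cite[Proposition 3.6]{wu}.

Given $(\V,\mathcal L)$ and $(\mathcal W,\mathcal N)$, call a matrix Lip-norm $\mathcal Q$ on $\V\oplus\mathcal W$ \emph{admissible} if its quotients on the summands are $\mathcal L$ and $\mathcal N$. With $\dist_H$ denoting Hausdorff distance,
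\[
\dist_{NC}(\V,\mathcal W)=\inf_{\mathcal Q\text{ admissible}}\ \sup_n\ n^{-2}\dist_H^{D_{Q_n}}\big(CS_n(\V),CS_n(\mathcal W)\big).
\]

Let $Z$ be the operator space dual of $(\V/\C1,\mathcal L)$. Then $D_{L_n}(\varphi,\psi)$ is the norm of $\varphi-\psi$ in $M_n(Z)$.

\begin{definition}
For a quantized metric space $\V$ we set
\[
e_N(\V)=\inf_{\mathcal N}\dist_{NC}\big(\V,(M_N,\mathcal N)\big),\qquad
w_d(\V)=\inf_{F}\sup_{\mu,\nu\in CS_1(\V)}\dist(\mu-\nu,F),
\]
where $\mathcal N$ runs over the matrix Lip-norms on $M_N$, and $F$ over the complex subspaces of $Z$ of dimension less than $d$.
\end{definition}

Thus $w_1(\V)$ is the diameter of $\V$. Compactness of the state space gives $w_d(\V)\to0$, and $w_d(\V)=0$ if $d\ge\dim\V$. Replacing $\mathcal L$ by $\mathcal L/\gamma$ multiplies $e_N$ and all $w_d$ by $\gamma$.

We record two elementary facts. An $n\times n$ matrix is the sum of its $n$ cyclic diagonals, so every matrix seminorm satisfies
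\begin{equation}\label{entries}
\max_{i,j}\|z_{ij}\|\le\|[z_{ij}]\|\le n\max_{i,j}\|z_{ij}\|.
\end{equation}
By comparison of volumes, a subset of a ball of radius $R$ in a real normed space of dimension $D$ contains an $\epsilon$-dense subset with at most $(1+2R/\epsilon)^D$ points.

\section{Matrix approximability without exactness}\label{s3}

We first observe that every u.c.p.\ mapping into $M_N$ yields an approximation.

\begin{lemma}\label{realize}
If $\theta:\V\to M_N$ is u.c.p., then
\[
e_N(\V)\le\sup_n\ n^{-2}\sup_{\varphi\in CS_n(\V)}\ \inf_{\psi\in CS_n(M_N)}D_{L_n}(\varphi,\psi\circ\theta).
\]
\end{lemma}

\begin{proof}
For $\eta>0$ put
$Q_n(a,b)=\max\{L_n(a),\eta^{-1}\|\theta_n(a)-b\|\}$.
This is a matrix Lipschitz seminorm on $\V\oplus M_N$ whose quotient on $\V$ is $\mathcal L$. The unit ball of $Q_1$ is $\{(a,\theta(a)+b):L_1(a)\le1,\|b\|\le\eta\}$, which is totally bounded modulo $\C(1,1)$. So $\mathcal Q$ is a matrix Lip-norm, and it is admissible when $M_N$ is given the quotient of $\mathcal Q$. For $\psi\in CS_n(M_N)$ we have $D_{Q_n}(\psi\circ\theta,\psi)\le\eta$. Apply the triangle inequality and let $\eta\to0$.
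\end{proof}

Next we pass from the ordinary state space to the higher levels. The factorization through Hilbert space used below is familiar from the comparison of minimal and maximal operator spaces; see \cite{pa}. The point here is that $n$ widths suffice, although the matrix has $n^2$ entries. We write $\|\cdot\|_{S_1}$ for the trace norm.

\begin{lemma}\label{trace}
Let $Z$ be any operator space, $f\in M_n(Z)$, and $\gamma_1\ge\cdots\ge\gamma_n\ge0$. Suppose that for each $l\le n$ there is a subspace $F_l\subseteq Z$ with $\dim F_l<l$ and
\[
\dist\Big(\sum_{i,j}t_{ij}f_{ij},F_l\Big)\le\gamma_l\|t\|_{S_1},\qquad t\in M_n.
\]
Then $\|f\|\le3\sum_{l=1}^n\gamma_l$.
\end{lemma}

\begin{proof}
Represent $Z$ on an infinite-dimensional Hilbert space $H$, and let $\xi,\eta\in H^n$ be unit vectors. The hypothesis is unchanged when $f$ is multiplied on either side by a scalar unitary. To estimate $\langle f\xi,\eta\rangle$ we may therefore assume, by Schmidt decomposition, that $\xi=(\mu_j\xi_j)_j$ and $\eta=(\lambda_i\eta_i)_i$. Here $(\xi_j)$ and $(\eta_i)$ are orthonormal systems, and $\mu,\lambda$ are nonnegative unit vectors. Define $A:\ell_2^{n^2}\to Z$ and $B:Z\to\ell_2^{n^2}$ by
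\[
At=\sum_{i,j}\lambda_it_{ij}f_{ij},\qquad Bz=\big(\mu_j\langle z\xi_j,\eta_i\rangle\big)_{i,j},
\]
and put $T=BA$. Then $\|B\|\le1$ and $\Tr T=\langle f\xi,\eta\rangle$. Let $P_l$ be the orthogonal projection onto $B(F_l)$. Since $\|[\lambda_it_{ij}]\|_{S_1}\le\|t\|_{\ell_2}$, we have $\|(1-P_l)T\|\le\gamma_l$. Hence the $l$th singular value of $T$ is at most $\gamma_l$.

Choose $z_{ij}\in f_{ij}+F_n$ with $\|z_{ij}\|\le\gamma_n$, and form $T'$ from $z=[z_{ij}]$ as $T$ was formed from $f$. Then $(1-P_n)T=(1-P_n)T'$, so
\[
\Tr T=\Tr(P_nT)+\Tr T'-\Tr(P_nT').
\]
The first term has modulus at most $\sum_{l<n}\gamma_l$. The second has modulus at most $\|z\|\le n\gamma_n$. By Cauchy-Schwarz, the third has modulus at most $\sqrt n\,(\sum_{i,j}\lambda_i^2\gamma_n^2)^{1/2}=n\gamma_n$.
\end{proof}

\begin{lemma}\label{levels}
Let $\V$ be a quantized metric space and $(\gamma_d)$ a nonincreasing sequence. Suppose that for each $d$ all differences of states lie within $\gamma_d$ of a subspace $F_d\subseteq Z$ with $\dim F_d<d$. Then for $\varphi,\psi\in CS_n(\V)$,
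\[
\dist\big(\varphi-\psi,M_n(F_d)\big)\le6\sum_{l=1}^n\gamma_{\max(l,d)}.
\]
In particular, the diameter of $CS_n(\V)$ is at most $6\sum_{l=1}^nw_l(\V)$.
\end{lemma}

\begin{proof}
Put $f=\varphi-\psi$. If $t$ is positive of trace one, then $\sum t_{ij}f_{ij}$ is a difference of states. An arbitrary $t$ is a linear combination of such matrices with coefficients of total modulus at most $2\|t\|_{S_1}$. Apply Lemma \ref{trace} in $Z/F_d$ with the numbers $2\gamma_{\max(l,d)}$, using the zero subspace for $l\le d$ and the image of $F_l$ for $l>d$. For the last assertion take $d=1$ and $\gamma_l=w_l(\V)+\epsilon$, and let $\epsilon\to0$.
\end{proof}

The covering argument in the next proof is the one behind Carl's inequality \cite{ca}.

\begin{theorem}\label{upper}
There is a universal constant $C$ such that, for every quantized metric space $\V$ and every $N\ge2$,
\[
e_N(\V)\le C\sup_{d\ge1}w_d(\V)\,\rho(d,N).
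\]
In particular, every quantized metric space is a limit of full matrix algebras for $\dist_{NC}$.
\end{theorem}

\begin{proof}
Let $M$ be larger than the supremum. The numbers $\gamma_d=M/\rho(d,N)$ are nonincreasing and exceed $w_d(\V)$, so we can choose subspaces $F_d$ as in Lemma \ref{levels}. Put $t=\frac1{16}\log N$. Then $\gamma_d\le M(1+4\sqrt{t/d}+16t/d^2)$. Since $\sum_{l\ge1}\max(l,d)^{-2}\le2/d$, we obtain
\[
\sum_{l=1}^n\gamma_{\max(l,d)}\le M\big(n+4n\sqrt{t/d}+32t/d\big)\le37Mn^2\max\{1,t/(dn^2)\}.
\]
Fix a state $\mu$ and put $R=444M$. For $\varphi\in CS_n(\V)$ and $f=\varphi-\mu(\cdot)1_n$, Lemma \ref{levels} gives
\begin{equation}\label{scale}
\dist(f,M_n(F_d))\le\tfrac12Rn^2\max\{1,t/(dn^2)\}.
\end{equation}
If $n^2\ge t$, the case $d=1$ shows that the single point $\mu(\cdot)1_n$ is $Rn^2$-dense in $CS_n(\V)$.

Suppose that $n^2<t$, and choose $J\ge0$ with $2^Jn^2\le t<2^{J+1}n^2$. By \eqref{scale} there are $g_j\in M_n(F_{2^j})$, $0\le j\le J$, with $g_0=0$ and $\|f-g_j\|\le Rn^22^{J-j}$. For $1\le j\le J$, the difference $g_j-g_{j-1}$ lies in the ball of radius $3Rn^22^{J-j}$ of $M_n(F_{2^j}+F_{2^{j-1}})$. This space has real dimension at most $3t2^{j-J}$. Choose a $3Rn^22^{j-J}$-dense subset of each of these balls by the volume estimate. Then $f$ is within $7Rn^2$ of a sum of one point from each subset. The number of such sums is at most
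\[
\prod_{i\ge0}(3\cdot4^i)^{3t2^{-i}}=12^{6t}\le e^{15t}.
\]
So $CS_n(\V)$ contains a $14Rn^2$-dense subset $S_n$ with at most $e^{15t}$ elements.

The direct sum of $\mu$ and all members of the sets $S_n$, $n^2<t$, takes values in matrices of size at most $1+te^{15t}\le e^{16t}=N$. Adding copies of $\mu$, we obtain a u.c.p.\ mapping $\theta:\V\to M_N$. Every member of $S_n$, and every $\mu(\cdot)1_n$, has the form $\psi\circ\theta$ with $\psi$ u.c.p. Lemma \ref{realize} gives $e_N(\V)\le14R$, which proves the inequality.

For each $D$ the supremum in the statement is at most $\max\{w_1(\V)\rho(D,N),w_D(\V)\}$. Letting first $N$ and then $D$ tend to infinity gives $e_N(\V)\to0$.
\end{proof}

\section{Matrix states of matrix algebras}\label{s4}

In this section we bound from below the size of a matrix algebra which has a large family of matrix states.

Let $\tau$ be the normalized trace on $M_k$. For an operator $x$ whose domain has dimension $D$, put $\|x\|_2^2=D^{-1}\Tr(x^*x)$. Fix a basis $(P_\alpha)_{\alpha\le k^2}$ of $M_k$ consisting of self-adjoint matrices and orthonormal for $\|\cdot\|_2$. A \emph{sign matrix} is a matrix
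\[
h=k^{-1}\sum_\alpha\varepsilon_\alpha P_\alpha,\qquad\varepsilon_\alpha=\pm1.
\]
It is self-adjoint and $\|h\|_2=1$. Let $\Omega_m$ be the finite set of $m$-tuples of sign matrices, with the uniform probability. For a tuple $c=(c_1,\dots,c_r)$ in a normed space, write
\[
\sigma(c)=\sup\Big\{\Big\|\sum_jt_jc_j\Big\|:t\in\C^r,\ \sum_j|t_j|^2\le1\Big\}.
\]

\begin{lemma}\label{random}
\begin{enumerate}
\item If $r\le k$ and $c$ consists of $r$ independent sign matrices, or of $r$ independent Haar unitaries in $M_k$, then $\mathbb P(\sigma(c)>13)<1/200$.
\item There is a universal $r_0\in\mathbb N$ such that, for $r_0\le r\le k$, there are unitaries $a_1,\dots,a_r\in M_k$ with $\sigma(a)\le13$ and
\begin{equation}\label{gap}
\|z-\tau(z)1\|_2^2\le\frac1r\sum_{i=1}^r\|a_iza_i^*-z\|_2^2,\qquad z\in M_k.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For unit vectors $t\in\C^r$ and $\xi,\eta\in\C^k$, the variable $G=\re\sum_jt_j\langle c_j\xi,\eta\rangle$ satisfies $\E e^{\lambda G}\le e^{\lambda^2/(2k)}$. For sign matrices this follows from $\sum_\alpha|\langle P_\alpha\xi,\eta\rangle|^2=k$. For Haar unitaries it follows because a coordinate of a uniform point of $S^{2k-1}$ is symmetric, with even moments bounded by those of a Gaussian of variance $1/(2k)$. By trilinearity, $\sigma(c)$ is at most twice the maximum of $G$ over $\frac16$-dense subsets of the three spheres. These can be chosen with at most $13^{2k}$ points each. Hence $\mathbb P(\sigma(c)>13)\le13^{6k}e^{-169k/8}<1/200$.

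(2) We use Pisier's form \cite[Appendix]{pi1} of Hastings' theorem \cite{has}: for independent Haar unitaries, the expected norm of $z\mapsto\sum_ia_iza_i^*$ on the traceless matrices, with the norm $\|\cdot\|_2$, is at most $C'\sqrt r$, where $C'$ is universal. For large $r$ this norm is thus at most $r/2$ with probability at least $1/2$. In that event \eqref{gap} follows by expanding the squares for traceless $z$. Now use (1).
\end{proof}

We need two more known results. The Araki-Yamagami inequality \cite{arya} states that $\||A|-|B|\|_2^2\le2\|A-B\|_2^2$. The noncommutative Khintchine inequality, in the form \cite[Theorem 4.1.1]{tr}, states that for self-adjoint $B_i\in M_D$ and independent uniform signs,
\begin{equation}\label{khin}
\E\Big\|\sum_i\varepsilon_iB_i\Big\|\le\Big(2\log(2D)\,\Big\|\sum_iB_i^2\Big\|\Big)^{1/2}.
\end{equation}
From now on $\delta=120^{-2}$.

\begin{proposition}\label{key}
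There is a universal constant $C_1$ with the following property. Let $N\ge2$, and let $a_1,\dots,a_r\in M_k$ be unitaries satisfying \eqref{gap}. Let $u_1,\dots,u_r\in M_N$ be contractions and $v_1,\dots,v_m\in M_N$ self-adjoint contractions. Suppose that $\psi_h\in CS_k(M_N)$, $h\in\Omega_m$, satisfy
\[
\frac1r\sum_{i=1}^r\re\tau(a_i^*\psi_h(u_i))\ge1-\delta\quad\text{for all }h,
\qquad
\E\,\frac1m\sum_{j=1}^m\tau(h_j\psi_h(v_j))\ge\frac1{15}.
\]
Then $mk^2\le C_1\log N$.
\end{proposition}

\begin{proof}
By Stinespring's theorem, $\psi_h(b)=x_h^*(b\otimes1)x_h$ for isometries $x_h:\C^k\to\C^N\otimes\C^{Nk}$. Let $K$ be the sum of two copies of the latter space, so that $\dim K=2N^2k$, and let $x_h$ map into the first copy. Let $\tilde u_i$ be a unitary on $K$ with upper left corner $u_i\otimes1$, and put $\tilde v_j=(v_j\otimes1)\oplus0$. Then $\psi_h(u_i)=x_h^*\tilde u_ix_h$ and $\psi_h(v_j)=x_h^*\tilde v_jx_h$.

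Let $(\mathbf e_h)$ be the standard basis of $\ell_2(\Omega_m)$, and define $T:\C^k\otimes\ell_2(\Omega_m)\to K$ by $T(\xi\otimes\mathbf e_h)=x_h\xi$. The first hypothesis gives
\[
\frac1r\sum_i\|\tilde u_iT(a_i^*\otimes1)-T\|_2^2=\E\,\frac1r\sum_i\|\tilde u_ix_ha_i^*-x_h\|_2^2\le2\delta.
\]
The modulus of $\tilde u_iT(a_i^*\otimes1)$ is $(a_i\otimes1)|T|(a_i^*\otimes1)$. We apply the Araki-Yamagami inequality, and then \eqref{gap} to each $k\times k$ block $|T|_{gh}$. This gives
\[
\||T|-1\otimes S\|_2^2\le4\delta,\qquad\text{where }S=(\tau\otimes\id)(|T|).
\]
The vectors $s_h=S\mathbf e_h$ satisfy
\[
\|s_h\|^2=\sum_g|\tau(|T|_{gh})|^2\le\sum_g\||T|_{gh}\|_2^2=\tau(x_h^*x_h)=1.
\]
Let $T=W|T|$ be the polar decomposition, and define contractions $y_h:\C^k\to K$ by $y_h\xi=W(\xi\otimes s_h)$. Then $\E\|x_h-y_h\|_2^2=\|T-W(1\otimes S)\|_2^2\le4\delta$. Since $\|h_j\|_2=1$, we have
\[
|\tau(h_jx_h^*\tilde v_jx_h)-\tau(h_jy_h^*\tilde v_jy_h)|\le2\|x_h-y_h\|_2.
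\]
The second hypothesis now gives
\begin{equation}\label{corr}
\E\,\frac1m\sum_j\tau(h_jy_h^*\tilde v_jy_h)\ge\frac1{15}-4\sqrt\delta=\frac1{30}.
\end{equation}

Expand $W^*\tilde v_jW=\sum_\alpha P_\alpha\otimes B_{j\alpha}$. The operators $B_{j\alpha}$ are self-adjoint, do not depend on $h$, and satisfy
\[
\sum_\alpha B_{j\alpha}^2=(\tau\otimes\id)\big((W^*\tilde v_jW)^2\big)\le1.
\]
The range of $W^*$ lies in $\C^k\otimes H_0$ for a subspace $H_0$ of dimension at most $k\dim K=2N^2k^2$, and all $B_{j\alpha}$ are supported on $H_0$. If $\varepsilon_{j\alpha}$ are the signs of $h_j$, then
\[
\sum_j\tau(h_jy_h^*\tilde v_jy_h)=\frac1k\Big\langle\sum_{j,\alpha}\varepsilon_{j\alpha}B_{j\alpha}s_h,s_h\Big\rangle\le\frac1k\Big\|\sum_{j,\alpha}\varepsilon_{j\alpha}B_{j\alpha}\Big\|.
\]
By \eqref{khin} and \eqref{corr}, $\frac1{30}\le\frac2k\sqrt{\log(2Nk)/m}$, that is, $mk^2\le3600\log(2Nk)$. Since $\log k\le k\le k^2/7200+1800$ and $N\ge2$, the proposition follows.
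\end{proof}

\section{Spaces of large dimension}\label{s5}

Whenever $e_N(\V)<\epsilon$, we fix a matrix Lip-norm on $M_N$ and an admissible $\mathcal Q$ such that
\begin{equation}\label{close}
\dist_H^{D_{Q_n}}\big(CS_n(\V),CS_n(M_N)\big)<\epsilon n^2,\qquad n\in\mathbb N.
\end{equation}
The infimum $L_n(x)=\inf_yQ_n(x,y)$ is attained, because $Q_n(0,\cdot)$ is a norm on a finite-dimensional space. For each $b\in\V$ we fix $\hat b\in M_N$ with $Q_1(b,\hat b)=L_1(b)$. By taking real parts we arrange that $\hat b$ is self-adjoint when $b$ is. The assignment $b\mapsto\hat b$ need not be linear.

Every finite-dimensional $\V$ carries the matrix Lip-norm
\begin{equation}\label{osc}
L_n(x)=\sup\{\|\mu_n(x)-\nu_n(x)\|:\mu,\nu\in CS_1(\V)\},
\end{equation}
for which its diameter is at most $1$.

\begin{lemma}\label{transfer}
Let $\V$ carry \eqref{osc}, and suppose that $N\ge2$ and $e_N(\V)<\epsilon$. Then $\|\hat b\|\le(1+8\epsilon)\|b\|$ for $b\in\V$. Moreover, for every $\varphi\in CS_k(\V)$ there is $\psi\in CS_k(M_N)$ such that
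\[
\Big|\sum_{j=1}^r\tau\big(c_j^*(\varphi(b_j)-\psi(\hat b_j))\big)\Big|\le10\epsilon k^2\sigma(b)\sigma(c)
\]
for all $r\le k$, $b\in\V^r$ and $c\in(M_k)^r$.
\end{lemma}

\begin{proof}
The norm of $\hat b$ is attained under a compression to $M_2$. Since $Q_1(b,\hat b)\le2\|b\|$, the first assertion follows from \eqref{close} with $n=2$. The case $n=1$ gives $|\nu(z)|\le\epsilon Q_1(0,z)$ for every state $\nu$ of $M_N$, whence
\begin{equation}\label{small}
\|z\|\le2\epsilon Q_1(0,z),\qquad z\in M_N.
\end{equation}

Choose $\psi$ with $D_{Q_k}(\varphi,\psi)<\epsilon k^2$. Put $\kappa=\sigma(b)\sigma(c)$, $x=\sum\bar c_j\otimes b_j$ and $y'=\sum\bar c_j\otimes\hat b_j$, where the bar denotes entrywise conjugation. For each state $\mu$, the vector $(\mu(b_j))_j$ has Euclidean norm at most $\sigma(b)$. Hence $L_k(x)\le2\kappa$, and there is $y$ with $Q_k(x,y)\le2\kappa$. Each entry of $(x,y')$ has $Q_1$-seminorm at most $2r\kappa$. So each entry of $(0,y-y')$ has $Q_1$-seminorm at most $4k\kappa$, and \eqref{small} and \eqref{entries} give $\|y-y'\|\le8\epsilon k^2\kappa$. Therefore
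\[
\|\varphi_k(x)-\psi_k(y')\|\le\|\varphi_k(x)-\psi_k(y)\|+\|y-y'\|\le10\epsilon k^2\kappa.
\]
Now apply the vector state of $k^{-1/2}\sum_i\mathbf e_i\otimes\mathbf e_i$, which sends $\bar c\otimes z$ to $\tau(c^*z)$.
\end{proof}

\begin{proposition}\label{large}
There is a universal $c>0$ such that, for all $d\ge3r_0$ and $N\ge2$, some quantized metric space $\V$ of dimension at most $d+1$ and diameter at most $1$ satisfies $e_N(\V)\ge c\rho(d,N)$.
\end{proposition}

\begin{proof}
Let $k$ be the least integer with $k\ge r_0$ and $dk^2>4C_1\log N$. Put
\[
r=\min\{k,\lfloor d/3\rfloor\},\qquad m=(\lfloor d/r\rfloor-2)r.
\]
Then $r_0\le r\le k$ and $d/4\le m\le d-2r$, so $mk^2>C_1\log N$. Choose $a_1,\dots,a_r$ by Lemma \ref{random}(2). Divide $\{1,\dots,m\}$ into blocks of $r$ indices, and call a block $I$ \emph{good} at $h\in\Omega_m$ if $\sigma((h_j)_{j\in I})\le13$. For $j\in I$, define $b_j\in C(\Omega_m,M_k)$ by $b_j(h)=h_j$ if $I$ is good at $h$, and $b_j(h)=0$ otherwise. Thus $\sigma((b_j)_{j\in I})\le13$. Let $\V$ be the span of the $b_j$ and the constant functions $1,a_i,a_i^*$, with the matrix Lip-norm \eqref{osc}. Its dimension is at most $d+1$.

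Put $\beta=\delta/2$ and $\epsilon=\beta r/(1690k^2)$, and suppose that $e_N(\V)<\epsilon$. Since $8\epsilon\le\beta$, Lemma \ref{transfer} shows that
\[
u_i=\frac{\hat a_i}{1+\beta},\qquad v_j=\frac{\hat b_j}{13(1+\beta)}
\]
are contractions, and the $v_j$ are self-adjoint. Let $\psi_h$ be the matrix state which that lemma associates with evaluation at $h$. Taking both tuples in the lemma to be $a$, we get
\[
\frac1r\sum_i\re\tau(a_i^*\psi_h(u_i))\ge\frac{1-\beta}{1+\beta}\ge1-\delta.
\]
If $I$ is good at $h$, the tuples $(b_j)_{j\in I}$ and $(h_j)_{j\in I}$ give in the same way
\[
\frac1r\sum_{j\in I}\tau(h_j\psi_h(v_j))\ge\frac{1-\delta}{13}.
\]
For every $h$ the left side is at least $-1$. By Lemma \ref{random}(1), its expectation is at least $\frac{199}{200}\cdot\frac{1-\delta}{13}-\frac1{200}>\frac1{15}$. We average over the blocks and apply Proposition \ref{key} to get $mk^2\le C_1\log N$, a contradiction.

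So $e_N(\V)\ge\epsilon$. Since $r\ge\frac16\min\{k,d\}$ and $k$ is at most a universal multiple of $\max\{1,\sqrt{(\log N)/d}\}$, we have $\epsilon\ge c\rho(d,N)$.
\end{proof}

\section{Dimension three and optimality}\label{s6}

A two-dimensional matrix order unit space is completely order isomorphic to $\C^2$, so it has $e_2=0$ by Lemma \ref{realize}. Dimension three is thus the first in which a lower bound is possible. The construction below, and the proof of Lemma \ref{rigid}, are variants of the hyperrigidity arguments of Scherer \cite{sc} and Harris \cite{ha}.

Put $q=r_0+1$. Let $U_1,\dots,U_q$ be the generators of the full group $C^*$-algebra $C^*(\mathbb F_q)$, and let $U_0=1$. Consider the ladder graph with vertices $(j,\pm)$, $0\le j\le q$. Its edges join $(j,\pm)$ to $(j+1,\pm)$, with label $1$, and $(j,+)$ to $(j,-)$, with label $U_j$. A reversed edge carries the adjoint label. Index the rows of $\mathcal A=M_{2q+2}\otimes C^*(\mathbb F_q)$ by the vertices, and let $E_p$ be the diagonal projection at $p$. Let $Y\in\mathcal A$ be the self-adjoint matrix of labels, with zero entries at non-edges. Let $X=\sum\lambda_pE_p$, where the $\lambda_p$ are distinct real numbers, the largest at $(0,+)$ and the smallest at $(0,-)$. Set
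\[
\V_3=\operatorname{span}\{1,X,Y\}.
\]
The $C^*$-algebra generated by $\V_3$ contains all $E_p$ and $E_pYE_{p'}$. The edges labelled $1$ form a spanning tree, so this $C^*$-algebra is $\mathcal A$.

\begin{lemma}\label{rigid}
Let $\pi$ be a unital representation of $\mathcal A$ on $H$, let $\Theta:\V_3\to\mathcal B(K)$ be u.c.p., and let $x:H\to K$ be an isometry with $x^*\Theta(a)x=\pi(a)$ for $a\in\V_3$. Then $\Theta(a)x=x\pi(a)$ for $a\in\V_3$.
\end{lemma}

\begin{proof}
By the theorems of Arveson and Stinespring, it suffices to treat the case in which $\Theta$ is the restriction of a representation $\Pi$ of $\mathcal A$. Call a vertex $p$ \emph{fixed} if $x\pi(E_p)H\subseteq\Pi(E_p)K$. The vertices $(0,\pm)$ are fixed, because they carry the extreme eigenvalues of $X$.

Let $p$ be fixed, and let $\xi\in\pi(E_p)H$ be a unit vector. Since $E_pY^2E_p=\deg(p)E_p$, the vectors $\Pi(Y)x\xi$ and $x^*\Pi(Y)x\xi=\pi(Y)\xi$ have equal norms. Hence
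\begin{equation}\label{inter}
\Pi(Y)x\xi=x\pi(Y)\xi.
\end{equation}
Call this vector $\zeta$. It is the orthogonal sum of the unit vectors $\eta_{p'}=\Pi(E_{p'}Y)x\xi$, and also of the unit vectors $\zeta_{p'}=x\pi(E_{p'}Y)\xi$, where $p'$ runs over the neighbours of $p$. If $p'$ is fixed, then $\langle\eta_{p'},\zeta_{p'}\rangle=\langle\zeta,\zeta_{p'}\rangle=1$, so $\eta_{p'}=\zeta_{p'}$. If all neighbours but one are fixed, the same equality follows for the remaining neighbour $p'$. As $\pi(E_{p'}Y)$ maps $\pi(E_p)H$ onto $\pi(E_{p'})H$, that neighbour is fixed as well.

By induction along the ladder, all vertices are fixed. So $x$ intertwines $X$, and by \eqref{inter} it intertwines $Y$.
\end{proof}

\begin{lemma}\label{stable}
There is an $n\in\mathbb N$ with the following property. For every $N$ and every unital self-adjoint linear $\theta:\V_3\to M_N$ with $\|\theta_n\|\le1+1/n$, there are contractions $u_1,\dots,u_q\in M_N$ such that
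\[
\|\psi(u_j)-\pi(1\otimes U_j)\|\le\delta,\qquad1\le j\le q,
\]
whenever $l\in\mathbb N$, $\psi\in CS_l(M_N)$, and $\pi:\mathcal A\to M_l$ is a unital representation with $\|\psi\circ\theta-\pi|_{\V_3}\|\le1/n$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the universal unital $C^*$-algebra on two self-adjoint generators of norms at most $2\|X\|$ and $2\|Y\|$. Sending them to $X,Y$ gives a surjection onto $\mathcal A$. Choose contractions $b_j\in\mathcal B$ lifting $1\otimes U_j$. Sending the generators to $\theta(X),\theta(Y)$ gives a representation $\tilde\theta:\mathcal B\to M_N$, and we put $u_j=\tilde\theta(b_j)$.

Suppose that for every $n$ this choice fails for some $\theta^{(n)},\psi^{(n)},\pi^{(n)}$. Write $\psi^{(n)}=x_n^*(\,\cdot\otimes1)x_n$ with isometries $x_n$, and take Hilbert space ultraproducts along a free ultrafilter. The mappings $\theta^{(n)}(\cdot)\otimes1$ yield a unital complete contraction $\Theta$, which is therefore u.c.p. The $\pi^{(n)}$ yield a representation $\pi$, and the $x_n$ an isometry $x$ with $x^*\Theta(\cdot)x=\pi|_{\V_3}$. By Lemma \ref{rigid}, $x$ intertwines the two resulting representations of $\mathcal B$ on the generators, and hence on each $b_j$. So $\|\psi^{(n)}(\tilde\theta^{(n)}(b_j))-\pi^{(n)}(1\otimes U_j)\|$ tends to zero along the ultrafilter for every $j$, a contradiction.
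\end{proof}

\begin{theorem}\label{three}
For every matrix Lip-norm on $\V_3$ there are $c,C>0$ such that
\[
\frac c{\log N}\le e_N(\V_3)\le\frac C{\log N},\qquad N\ge2.
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{upper}. For the lower bound, take $n$ from Lemma \ref{stable}. Coordinate functionals are completely bounded, so there is $\lambda>0$ such that
\[
\|\alpha_1\|L_1(X)+\|\alpha_2\|L_1(Y)\le\lambda\|\alpha_0\otimes1+\alpha_1\otimes X+\alpha_2\otimes Y\|
\]
for scalar matrices $\alpha_i$ of any size. Let $k$ be the least integer with $k\ge r_0$ and $k^2>C_1\log N$. Put $l=(2q+2)k$ and $\epsilon=(4n^3\lambda l^2)^{-1}$. It suffices to show that $e_N(\V_3)\ge\epsilon$.

Suppose not, and take $\mathcal Q$ as in \eqref{close}. Define a unital self-adjoint linear mapping $\theta$ by $\theta(X)=\hat X$ and $\theta(Y)=\hat Y$. Then $Q_s(a,\theta_s(a))\le\lambda\|a\|$ for all $s$ and $a\in M_s(\V_3)$. Consequently
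\[
\|\varphi-\psi\circ\theta\|_{cb}\le\lambda D_{Q_s}(\varphi,\psi),\qquad\varphi\in CS_s(\V_3),\ \psi\in CS_s(M_N).
\]
The norm of an element of $M_n(M_N)$ is attained under some member of $CS_{2n}(M_N)$: compress to the span of the components of two norming vectors, and add copies of a state if necessary. Hence \eqref{close} gives $\|\theta_n\|\le1+4n^2\lambda\epsilon\le1+1/n$. Let $u_1,\dots,u_q$ be given by Lemma \ref{stable}.

Choose $a_1,\dots,a_{r_0}\in M_k$ by Lemma \ref{random}(2). For $h\in\Omega_1$ let $\pi_h:\mathcal A\to M_l$ be the representation determined by $U_i\mapsto a_i$ for $1\le i\le r_0$ and $U_q\mapsto\operatorname{sgn}h$, where $\operatorname{sgn}0=1$. By \eqref{close} there is $\psi\in CS_l(M_N)$ with $\|\psi\circ\theta-\pi_h|_{\V_3}\|\le\lambda\epsilon l^2\le1/n$. Let $\psi_h$ be its first diagonal $k\times k$ corner, and put $v=\re u_q$. Then
\[
\|\psi_h(u_i)-a_i\|\le\delta\quad(1\le i\le r_0),\qquad\tau(h\psi_h(v))\ge\tau(|h|)-\delta.
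\]
Since $\tau(|h|)\ge1/\|h\|$, Lemma \ref{random}(1) gives $\E\tau(|h|)-\delta\ge\frac{199}{2600}-\delta>\frac1{15}$. Proposition \ref{key} with $m=1$ yields $k^2\le C_1\log N$, a contradiction.
\end{proof}

We can now prove \eqref{main}.

\begin{theorem}\label{sharp}
There are universal $c,C>0$ such that, for every nonincreasing sequence $(\gamma_d)$ of nonnegative numbers and every $N\ge2$,
\[
c\sup_{d\ge2}\gamma_d\rho(d,N)\le\sup\{e_N(\V):w_d(\V)\le\gamma_d\text{ for all }d\}\le C\sup_{d\ge1}\gamma_d\rho(d,N).
\]
The two outer suprema coincide when $\gamma_1=\gamma_2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{upper}. For every $d\ge2$ there is a space of dimension at most $d+1$ and diameter at most $1$ with $e_N\ge c\rho(d,N)$. For $d\ge3r_0$ this is Proposition \ref{large}. For $d<3r_0$ we take $\V_3$ with the matrix Lip-norm \eqref{osc}, and use $\rho(d,N)\le9r_0^2/\log N$. If $\gamma_d>0$, divide the matrix Lip-norm of this space by $\gamma_d$. Then $w_l\le\gamma_d\le\gamma_l$ for $l\le d$, while $w_l=0$ for $l>d$, and $e_N\ge c\gamma_d\rho(d,N)$. The last assertion holds because $\rho(1,N)\le\rho(2,N)$.
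\end{proof}

\begin{corollary}
Let $N\ge2$.
\begin{enumerate}
\item For $d\ge2$, the supremum of $e_N(\V)$ over spaces of dimension at most $d+1$ and diameter at most $1$ is comparable to $\rho(d,N)$, with universal constants.
\item For $s>0$, the supremum of $e_N(\V)$ over spaces with $w_d(\V)\le d^{-s}$ for all $d$ is comparable, with constants depending only on $s$, to
\[
(\log N)^{-\min\{s,\,(s+1)/3,\,1\}}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{upper} and the preceding proof. For (2), the function $d^{-s}\rho(d,N)$ is piecewise a power of $d$, with breaks at $(\log N)^{1/3}$ and $\log N$ when $N\ge3$. Both suprema in Theorem \ref{sharp} are therefore comparable to the largest of its values at these two points and at $d=2$.
\end{proof}

\section{Other weights}\label{s7}

For a sequence $\omega=(\omega_n)$ of positive numbers, let $\dist_\omega$ be defined like $\dist_{NC}$, with $\omega_n$ in place of $n^{-2}$. It may take the value $+\infty$.

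\begin{theorem}
Every quantized metric space is a limit of matrix algebras for $\dist_\omega$ if and only if $\sup_nn\omega_n<\infty$. If this condition fails, some quantized metric space is at infinite distance from all finite-dimensional ones.
\end{theorem}

\begin{proof}
Suppose that $n\omega_n$ is bounded, and let $\epsilon>0$. By Lemma \ref{levels}, the diameter of $CS_n(\V)$ is $o(n)$. So it is less than $\epsilon/\omega_n$ for all $n$ beyond some $n_0$. Let $\theta$ be the direct sum of a state and of the members of finite $(\epsilon/\omega_n)$-dense subsets of $CS_n(\V)$, $n\le n_0$. Since $\omega$ is bounded, the proof of Lemma \ref{realize} applies to $\dist_\omega$, and gives a matrix algebra within $2\epsilon$ of $\V$.

Otherwise choose $n_j\ge j^2$ with $n_j\omega_{n_j}\ge j^2$. Let $\V\subseteq\prod_jM_{n_j}$ consist of the sequences $a=(a_j)$ which are eventually equal to a scalar $\chi(a)$. With $\mathsf t$ denoting transposition, put
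\[
L_n(a)=\sup_j\ j\,\big\|(\id_{M_n}\otimes\mathsf t)(a_j-\chi_n(a)\otimes1)\big\|.
\]
This is a matrix Lipschitz seminorm. It is a matrix Lip-norm, because $L_1(a)\le1$ means that $\|a_j-\chi(a)1\|\le1/j$ for all $j$. Let $a\in M_{n_j}(\V)$ have $j$th coordinate $j^{-1}\sum_{s,t}E_{st}\otimes E_{st}$, where the $E_{st}$ are matrix units, and all other coordinates zero. Then $L_{n_j}(a)=1$ and $\|a\|=n_j/j$. Comparing the $j$th coordinate mapping with $\chi(\cdot)1_{n_j}$, we see that $CS_{n_j}(\V)$ has diameter at least $n_j/j$.

If $\mathcal W$ is finite-dimensional, Lemma \ref{levels} bounds the diameters of all $CS_n(\mathcal W)$ by a constant $R$. Hence, for $j\ge2R$,
\[
\dist_\omega(\V,\mathcal W)\ge\tfrac12\omega_{n_j}(n_j/j-R)\ge j/4,
\]
and so $\dist_\omega(\V,\mathcal W)=\infty$.
\end{proof}

\end{document}
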